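\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfe}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
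\numberwithin{equation}{section}

\begin{document}
\title{Points of bounded height over abelian extensions of finite exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bombieri and Zannier proved that an abelian extension of finite exponent of a number field contains only finitely many elements of height at most $B$. Their argument bounds the number $N(B)$ of these elements by $\exp\exp(B^{O(1)})$. We prove that $N(B)\leq \exp(B^{O(1)})$. For the fields $K^{(d)}_{\mathrm{ab}}$ of Bombieri and Zannier this is best possible up to the value of the exponent, so that $\log\log N(B)\asymp \log B$. For the compositum of all quadratic fields we obtain $B\ll \log N(B)\ll B^{36+\epsilon}$.

We also give two-sided bounds for the field generated by the square roots of an arbitrary set of odd primes, uniformly in that set.
\end{abstract}
\maketitle
\tableofcontents

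\section{Introduction}
This article concerns the counting function of the Weil height on certain fields of infinite degree over $\Q$. The simplest of them is the compositum $\Q^{(2)}$ of all quadratic fields. Its elements are the rational expressions in square roots of integers, such as $\sqrt2+\sqrt3+\sqrt5$ or $(1+\sqrt2)(2+\sqrt3)/(\sqrt5+\sqrt{-7})$. We ask how many of them have height at most $B$ when no restriction is placed on the degree.

For a field $L\subset\overline{\Q}$, put
$$N_L(B)=\#\{\alpha\in L\mid H(\alpha)\leq B\},$$
where $H$ is the absolute multiplicative height. If $L$ has finite degree $D$, then $N_L(B)\sim c_LB^{2D}$ by Schanuel's theorem \cite{Scha79}. Schmidt \cite{Schm93} and Loher and Masser \cite{LM04} proved upper bounds which are uniform in $L$, and which imply
\begin{equation}\label{eq: uniform bound}
\log N_L(B)\ll D\log(2B).
\end{equation}
Masser and Vaaler \cite{MV07} found the asymptotic number of elements of fixed degree over a number field.

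Bombieri and Zannier \cite{BZ01} showed that $N_L(B)$ is finite for every $B$ for some natural fields of infinite degree. Such fields are said to have the \emph{Northcott property}. Let $K$ be a number field, let $K^{(d)}$ be the compositum of its extensions of degree at most $d$, and let $K^{(d)}_{\mathrm{ab}}$ be the largest abelian extension of $K$ in $K^{(d)}$. Their theorem states that $K^{(d)}_{\mathrm{ab}}$ has the Northcott property; see also \cite[\S 4.5]{BG06}. Every abelian extension of $K$ of finite exponent lies in one of these fields. Later work has produced further examples and criteria \cite{DZ08,Wid11,CW13,CF21}, as well as applications to undecidability \cite{VV16}.

As far as we know, the rate of growth of $N_L(B)$ for the fields of Bombieri and Zannier has remained undetermined, even for $L=\Q^{(2)}$. Their argument shows that only primes up to $B^{O(1)}$ can ramify in the field generated by an element of height at most $B$. All such elements therefore lie in one number field of degree $\exp(B^{O(1)})$, and \eqref{eq: uniform bound} gives
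\begin{equation}\label{eq: old bound}
\log\log N_L(B)\ll B^{O(1)}.
\end{equation}
No smaller scale can be reached in this way, since the square roots of the primes up to $B^2$ have height at most $B$ and generate a field of degree $2^{\pi(B^2)}$. We show that the true order of the left side of \eqref{eq: old bound} is $\log B$.

\begin{theorem}\label{theorem: main}
Let $K$ be a number field, let $n\geq 2$, and let $L/K$ be an abelian extension whose Galois group is killed by $n$. Put $\kappa=[K(\mu_n):\Q]$. Then for every $\epsilon>0$ and $B\geq 1$,
$$\log N_L(B)\ll_{K,n,\epsilon} B^{18n\kappa+\epsilon}.$$
Suppose in addition that, for some $m\geq2$, the field $L$ contains all cyclic extensions of $\Q$ of degree $m$. Then $\log N_L(B)\gg_m B/\log B$ for large $B$, and hence
$$\log\log N_L(B)\asymp \log B$$
as $B\to\infty$. In particular, this holds for $L=K^{(d)}_{\mathrm{ab}}$, for every $K$ and every $d\geq 2$.
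\end{theorem}

The upper bound follows from Theorem \ref{theorem: general}, which also takes into account which primes ramify in $L$. The lower bound is elementary.

The proof of the upper bound starts from the same fact as that of Bombieri and Zannier: in an abelian extension, all places above a given prime have the same inertia group. They use one prime at a time, whereas we use many primes together. Given $r$ ramified primes, we arrange $2^r$ conjugates of $\alpha$ at the vertices of a cube, so that the two ends of every edge in a given direction are congruent at the corresponding prime. We construct one multilinear polynomial in $2^r$ variables which vanishes to high order along all $r$ of the resulting diagonals. As in Roth's theorem \cite{Rot55}, it comes from Siegel's lemma and the law of large numbers. If the product of the primes exceeds a fixed power of $B$, then this polynomial vanishes on the cube of conjugates.

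These relations give a system of recurrences. Modulo a suitable auxiliary prime, the recurrences recover all conjugates of $\alpha$ from $B^{O(1)}$ of them. This last step resembles the way in which Gopalan, Nisan, Servedio, Talwar and Wigderson \cite{GNSTW16} count Boolean functions of low sensitivity, which are determined by their values on a small Hamming ball.

Here are two special cases.

\begin{example}\label{example: all square roots}
For the compositum of all quadratic fields we have
$$B\ll \log N_{\Q^{(2)}}(B)\ll_\epsilon B^{36+\epsilon}$$
for $B\geq2$. Both bounds are deduced in Example \ref{example: square roots worked out}.
\end{example}

\begin{example}\label{example: sparse}
Let $\rho>0$, and let $\cP$ be a set of odd primes which has $\asymp(\log x)^\rho$ elements up to $x$ for large $x$. For $L=\Q(\sqrt p\mid p\in\cP)$ we have
$$\log\log N_L(B)\asymp(\log B)^{\rho/(\rho+1)}$$
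as $B\to\infty$. The argument leading to \eqref{eq: old bound} gives the upper bound $(\log B)^\rho$ here. The calculation is in Example \ref{example: sparse worked out}.
\end{example}

\begin{remark}
We do not determine the limit of $\log\log N_L(B)/\log B$, nor do we show that it exists. For $\Q^{(2)}$, our bounds place all its limit points in $[1,36]$. Our method uses commutativity in an essential way, and it does not address the question in \cite{BZ01} of whether $K^{(d)}$ itself has the Northcott property.
\end{remark}

The theorem also gives the growth rate of the number of points on any projective variety which contains a rational curve.

\begin{corollary}\label{corollary: varieties}
Let $L=K^{(d)}_{\mathrm{ab}}$ with $d\geq 2$. Let $X\subset\mathbb{P}^s$ be a projective variety over $L$ which admits a nonconstant morphism $f\colon\mathbb{P}^1\to X$ over $L$. Then, as $B\to\infty$,
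$$\log\log\#\{x\in X(L)\mid H(x)\leq B\}\asymp\log B.$$
\end{corollary}

Indeed, if one coordinate of $x$ is scaled to $1$, then all coordinates have height at most $H(x)$. So there are at most $(s+1)N_L(B)^s$ points. Conversely, let $e=\deg f^*\cO(1)$. Then $f$ is at most $e$-to-one and $H(f(t))\leq CH(t)^e$ for some constant $C$, so there are at least $e^{-1}N_L((B/C)^{1/e})$ points.

\subsection{Structure of the paper}
Section \ref{section: towers} contains the algebraic preparations. We describe the inertia groups in a Kummer tower, attach a cube of conjugates to each element, and construct the auxiliary polynomial.

In Section \ref{section: counting} we apply the product formula to this polynomial and state the general upper bound, Theorem \ref{theorem: general}. We then prove the lower bounds, deduce Theorem \ref{theorem: main} and the examples, and show that the upper bound cannot be obtained by clearing denominators. The last two subsections prove Theorem \ref{theorem: general}: the first extracts the recurrences, and the second uses them to count.

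\subsection{Notation}
We write $\N=\{0,1,2,\dots\}$. For a finite set $P$ and $R\subset P$, we write $\bfe_R\in\N^P$ for the indicator vector of $R$. The norm of a prime ideal $\fp$ is $\Nm\fp$. For a polynomial $F$ with integer coefficients, $\|F\|$ is the sum of the absolute values of its coefficients. A polynomial is \emph{multilinear} if its degree in each variable is at most one. We write $f\asymp g$ if $f\ll g\ll f$.

\section{Kummer towers and cubes of conjugates}\label{section: towers}

\subsection{Kummer towers}\label{section: Kummer}
Fix $n\geq2$ and a number field $K$ of degree $\kappa$ which contains a primitive $n$-th root of unity $\zeta$. Fix a finite set $\Sigma$ of prime ideals of $K$ which contains those dividing $n$, and such that the ring $\cO_\Sigma$ of $\Sigma$-integers is principal. For every prime $\fp\notin\Sigma$, choose a generator $\pi_\fp$ of $\fp\cO_\Sigma$ and an $n$-th root $\varpi_\fp$ of $\pi_\fp$.

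Let $K_0$ be the extension of $K$ generated by the $n$-th roots of all units of $\cO_\Sigma$. It is a number field, because $\cO_\Sigma^\times$ is finitely generated. Put $\kappa_0=[K_0:\Q]$.

\begin{definition}
For a set $\cP$ of primes outside $\Sigma$, the associated \emph{Kummer tower} is
$$L_\cP=K_0(\varpi_\fp\mid\fp\in\cP).$$
\end{definition}

This is an abelian extension of $K$ with Galois group killed by $n$. The group $K^\times$ is generated by $\cO_\Sigma^\times$ and the $\pi_\fp$. So if $\cP$ consists of all primes outside $\Sigma$, then by Kummer theory $L_\cP$ is the largest such extension.

\begin{lemma}\label{lemma: inertia}
Let $P$ be a finite set of primes outside $\Sigma$. For each $\fp\in P$ there is $\tau_\fp\in\Gal(L_P/K_0)$ which sends $\varpi_\fp$ to $\zeta\varpi_\fp$ and fixes $L_{P\setminus\{\fp\}}$. These elements identify $\Gal(L_P/K_0)$ with $(\Z/n\Z)^P$. If $v$ is a place of $L_P$ above $\fp\in P$, then for all $x\in L_P$,
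\begin{equation}\label{eq: edge}
|x-\tau_\fp x|_v\leq|\varpi_\fp|_v\max(1,|x|_v)\max(1,|\tau_\fp x|_v).
\end{equation}
\end{lemma}
\begin{proof}
The field $L_{P\setminus\{\fp\}}$ is generated over $K$ by $n$-th roots of $\fp$-adic units. Since $\fp\nmid n$, it is unramified at $\fp$. Hence $X^n-\pi_\fp$ is an Eisenstein polynomial at each of its primes above $\fp$. It follows that $L_P/L_{P\setminus\{\fp\}}$ is cyclic of degree $n$ and totally ramified at these primes, and that $\varpi_\fp$ is a uniformizer at $v$. This gives $\tau_\fp$ and the description of the Galois group. It also shows that $\tau_\fp$ lies in the inertia group of $v$.

In particular $|\tau_\fp x|_v=|x|_v$, and \eqref{eq: edge} holds if $|x|_v\leq1$. If $|x|_v>1$, apply this case to $1/x$ and multiply by $|x|_v|\tau_\fp x|_v$.
\end{proof}

\begin{notation}
For $\bfu\in\N^P$ and $\alpha\in L_P$, we put
$$\tau^\bfu=\prod_{\fp\in P}\tau_\fp^{u_\fp},\qquad \alpha_\bfu=\tau^\bfu\alpha.$$
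For $R\subset P$, we abbreviate $\alpha_{\bfe_R}$ to $\alpha_R$.
\end{notation}

\subsection{Multiplicities on the cube}
Let $S$ be a set of $r\geq1$ primes outside $\Sigma$. Let $A_S$ be the group of multilinear polynomials with integer coefficients in the $2^r$ variables $X_R$, where $R$ runs over the subsets of $S$. It is free of rank $2^{2^r}$. If $S\subset P$, $F\in A_S$ and $\alpha\in L_P$, we write
$$F[\alpha]=F\big((\alpha_R)_{R\subset S}\big).$$

Each $\fp\in S$ splits the variables into the $2^{r-1}$ pairs
$$(X,Y)=(X_R,X_{R\cup\{\fp\}}),\qquad R\subset S\setminus\{\fp\}.$$
The multilinear polynomials in one such pair have the $\Z$-basis
$$1,\quad X,\quad XY,\quad X-Y.$$
Choosing one of these four polynomials for every pair and multiplying, we obtain a $\Z$-basis $\cB_\fp$ of $A_S$.

\begin{definition}
The \emph{multiplicity} of an element of $\cB_\fp$ is the number of pairs for which $X-Y$ was chosen. For nonzero $F\in A_S$, we let $\mult_\fp(F)$ be the least multiplicity of an element of $\cB_\fp$ occurring in $F$.
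\end{definition}

\begin{lemma}\label{lemma: local}
Let $S\subset P$, let $F\in A_S$ be nonzero, and let $\alpha\in L_P$. For every place $v$ of $L_P$ above $\fp\in S$,
$$|F[\alpha]|_v\leq|\varpi_\fp|_v^{\mult_\fp(F)}\prod_{R\subset S}\max(1,|\alpha_R|_v).$$
\end{lemma}
\begin{proof}
Each pair of variables takes values of the form $(x,y)=(x,\tau_\fp x)$. The numbers $1$, $x$ and $xy$ have absolute value at most $\max(1,|x|_v)\max(1,|y|_v)$. For $x-y$ we gain a factor $|\varpi_\fp|_v$ by \eqref{eq: edge}. Multiply these bounds over all pairs, and apply the ultrametric inequality to the expansion of $F$ in $\cB_\fp$.
\end{proof}

\subsection{The auxiliary polynomial}
The next proposition gives a polynomial whose multiplicity in every direction is a fixed proportion of the number of variables. It is important that this proportion does not decrease with $r$.

\begin{proposition}\label{prop: auxiliary}
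Suppose that $r=\#S\geq9$. There is a nonzero $F_S\in A_S$ such that
$$\|F_S\|\leq4^{2^r}\qquad\text{and}\qquad\mult_\fp(F_S)\geq2^{r-4}\quad\text{for all }\fp\in S.$$
\end{proposition}
\begin{proof}
Put $E=2^{r-1}$, so that $A_S$ has rank $W=4^E$. The multiplicity of a uniformly random element of $\cB_\fp$ has a binomial distribution with mean $E/4$ and variance $3E/16$. By Chebyshev's inequality, the proportion of elements of multiplicity less than $E/8=2^{r-4}$ is at most
$$\frac{3E/16}{(E/8)^2}=\frac{12}{E}.$$
We require the coordinates of $F_S$ at all these basis elements to vanish, for all $\fp\in S$. This is a system of $M$ homogeneous linear equations in the $W$ coefficients of $F_S$, where
$$\frac MW\leq\frac{12r}{E}=\frac{24r}{2^r}<\frac12.$$
Since $Y=X-(X-Y)$, the coordinates of a monomial in $\cB_\fp$ lie in $\{0,\pm1\}$. So the same is true of the coefficients of the equations.

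By Siegel's lemma \cite[Lemma 2.9.1]{BG06}, such a system has a nonzero integer solution whose entries are at most $W^{M/(W-M)}\leq W$ in absolute value. Therefore $\|F_S\|\leq W^2=4^{2^r}$.
\end{proof}

From now on we fix one such polynomial $F_S$ for each $S$ with $\#S\geq 9$.

\section{Elements of bounded height in Kummer towers}\label{section: counting}

\subsection{Heights}
Let $M$ be a number field of degree $D$. For each place $v$ of $M$, let $|\cdot|_v$ extend the standard absolute value on $\Q$, and put $\omega_v=[M_v:\Q_v]/D$. For $\alpha\in M$,
$$h(\alpha)=\log H(\alpha)=\sum_v\omega_v\log\max(1,|\alpha|_v).$$
The height is invariant under conjugation. It satisfies $h(1/\alpha)=h(\alpha)$ for $\alpha\neq0$, and $h(\alpha-\beta)\leq h(\alpha)+h(\beta)+\log2$. At a finite place we have
\begin{equation}\label{eq: finite place}
\omega_v\log|\beta|_v=-\frac{\ord_v(\beta)\log\Nm v}{D}\qquad(\beta\in M^\times).
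\end{equation}

\begin{definition}
The \emph{weight} of a prime $\fp\notin\Sigma$ is
$$w(\fp)=\frac{\log\Nm\fp}{n\kappa}.$$
For a finite set $S$ of such primes, we put $w(S)=\sum_{\fp\in S}w(\fp)$.
\end{definition}

In any number field containing $K$ and $\varpi_\fp$, we have $\sum_{v\mid\fp}\omega_v\log|\varpi_\fp|_v=-w(\fp)$.

\begin{lemma}\label{lemma: Liouville}
Let $S\subset P$ have $r\geq1$ elements, and let $F\in A_S$ and $\alpha\in L_P$ satisfy $F[\alpha]\neq0$. Then
\begin{align}
h(F[\alpha])&\leq\log\|F\|+2^rh(\alpha),\label{eq: height of value}\\
\sum_{\fp\in S}\mult_\fp(F)\,w(\fp)&\leq\log\|F\|+2^rh(\alpha).\label{eq: Liouville}
\end{align}
\end{lemma}
\begin{proof}
As $F$ is multilinear, every place $v$ satisfies
$$|F[\alpha]|_v\leq c_v\prod_{R\subset S}\max(1,|\alpha_R|_v),$$
where $c_v=\|F\|$ if $v$ is archimedean and $c_v=1$ otherwise. All $\alpha_R$ have the same height as $\alpha$, so this gives \eqref{eq: height of value}. At the places above $\fp\in S$, Lemma \ref{lemma: local} allows us to replace $c_v$ by $|\varpi_\fp|_v^{\mult_\fp(F)}$. The product formula for $F[\alpha]$ then gives \eqref{eq: Liouville}.
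\end{proof}

We apply this to two polynomials. Part (1) below is a form of the argument of Bombieri and Zannier \cite{BZ01}.

\begin{proposition}\label{prop: relations}
Let $\alpha\in L_P$ have height $H(\alpha)\leq B$, and put $T=\log(4B)$.
\begin{enumerate}
\item If $\fp\in P$ and $w(\fp)>2T$, then $\tau_\fp\alpha=\alpha$.
\item If $S\subset P$, $\#S\geq9$ and $w(S)>16T$, then $F_S[\alpha]=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\tau_\fp\alpha\neq\alpha$, apply \eqref{eq: Liouville} with $S=\{\fp\}$ and $F=X_\emptyset-X_{\{\fp\}}$. This gives $w(\fp)\leq\log(2B^2)<2T$, which proves (1).

If $F_S[\alpha]\neq0$ and $r=\#S$, then \eqref{eq: Liouville} and Proposition \ref{prop: auxiliary} give
$$2^{r-4}w(S)\leq2^r\log4+2^r\log B=2^rT.$$
This proves (2).
\end{proof}

\subsection{General upper and lower bounds}
For a set $\cP$ of primes outside $\Sigma$ and $X\geq1$, put
$$\Phi_\cP(X)=\sum_{S}n^{\#S},$$
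where $S$ runs over the finite subsets of $\cP$ with $\prod_{\fp\in S}\Nm\fp\leq X$, including the empty set. Our main estimate is the following.

\begin{theorem}\label{theorem: general}
Let $K$, $n$ and $\Sigma$ be as in Section \ref{section: Kummer}. For every set $\cP$ of primes outside $\Sigma$ and every $B\geq1$,
$$\log N_{L_\cP}(B)\ll\Phi_\cP\big((4B)^{18n\kappa}\big)\log(4B).$$
The implied constant depends only on $K$, $n$ and $\Sigma$.
\end{theorem}

We prove this in Sections \ref{section: part I} and \ref{section: part II}. The lower bounds come from sums of orthogonal algebraic integers. For a set $\cP$ of rational primes, let $\Psi_\cP(X)$ be the number of squarefree positive integers up to $X$ all of whose prime factors lie in $\cP$.

\begin{proposition}\label{prop: lower}
Let $L\subset\overline{\Q}$ be a field and let $B\geq2$.
\begin{enumerate}
\item If $L$ contains $\sqrt p$ for all $p\in\cP$, then $N_L(B)\geq2^{\Psi_\cP(B)}$.
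\item If $L$ contains all cyclic extensions of $\Q$ of degree $m\geq2$, then $N_L(B)\geq2^k$, where $k$ is the number of primes $p\leq B/m$ with $p\equiv1\bmod m$.
\end{enumerate}
\end{proposition}
\begin{proof}
For algebraic numbers $\alpha$ and $\beta$, let $\langle\alpha,\beta\rangle$ be the mean of $\sigma(\alpha)\overline{\sigma(\beta)}$ over the complex embeddings $\sigma$ of a number field containing both. If $\alpha$ is an algebraic integer, then the inequality $\max(1,|z|)^2\leq1+|z|^2$ and the concavity of the logarithm give
\begin{equation}\label{eq: mean square}
H(\alpha)^2\leq1+\langle\alpha,\alpha\rangle.
\end{equation}

(1) The numbers $\sqrt a$, with $a$ counted by $\Psi_\cP(B)$, are pairwise orthogonal. So their subset sums $\alpha$ are distinct and satisfy $\langle\alpha,\alpha\rangle\leq B(B+1)/2\leq B^2-1$. Now apply \eqref{eq: mean square}.

(2) For a prime $p\equiv1\bmod m$, put $\theta_p=\sum_{a\bmod p}\exp(2\pi i a^m/p)$. This is an integer of the subfield of degree $m$ of $\Q(\mu_p)$, so it lies in $L$. Its conjugates are
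$$\sum_{\chi^m=1,\ \chi\neq1}\overline{\chi}(t)\,g(\chi),\qquad t\in(\Z/p\Z)^\times,$$
where $g(\chi)$ is the Gauss sum of the character $\chi$ modulo $p$. Hence the conjugates have mean zero, and $\langle\theta_p,\theta_p\rangle=(m-1)p$. The fields $\Q(\mu_p)$ are linearly disjoint, so the $\theta_p$ are pairwise orthogonal. The subset sums $\alpha$ of the $\theta_p$ with $p\leq B/m$ are therefore distinct, and they satisfy $\langle\alpha,\alpha\rangle\leq(m-1)B^2/m^2\leq B^2-1$. Apply \eqref{eq: mean square} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
For the upper bound we may replace $K$ and $L$ by $K(\mu_n)$ and $L(\mu_n)$. Then $L\subset L_\cP$, where $\cP$ consists of all primes outside $\Sigma$. For every $\epsilon>0$,
$$\Phi_\cP(X)\leq X^{1+\epsilon}\prod_\fp\left(1+n\,\Nm\fp^{-1-\epsilon}\right)\ll_{K,n,\epsilon}X^{1+\epsilon}.$$
So Theorem \ref{theorem: general} gives the upper bound. The lower bound follows from Proposition \ref{prop: lower}(2) and the prime number theorem for arithmetic progressions. Finally, the Galois group of $K^{(d)}_{\mathrm{ab}}/K$ is killed by $d!$, and for $d\geq2$ this field contains every quadratic field.
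\end{proof}

\subsection{Examples}
In this subsection and the next, we take $K=\Q$, $n=2$, $\Sigma=\{2\}$ and $\varpi_p=\sqrt p$. Then $K_0=\Q(\sqrt{-1},\sqrt2)$.

\begin{example}\label{example: square roots worked out}
Let $\cP$ be any set of odd primes, finite or infinite, and let $L=\Q(\sqrt p\mid p\in\cP)$. Every set $S$ occurring in $\Phi_\cP(X)$ satisfies $2^{\#S}\leq\Psi_\cP(X)$, because all its subsets occur as well. Hence $\Phi_\cP(X)\leq\Psi_\cP(X)^2$. Theorem \ref{theorem: general} and Proposition \ref{prop: lower}(1) give
\begin{equation}\label{eq: two-sided}
\Psi_\cP(B)\ll\log N_L(B)\ll\Psi_\cP\big((4B)^{36}\big)^2\log B
\end{equation}
for $B\geq2$, with absolute implied constants.

If $\cP$ consists of all odd primes, then $\Psi_\cP(B)\gg B$. This gives the lower bound in Example \ref{example: all square roots}. The upper bound there is the case $n=2$, $\kappa=1$ of Theorem \ref{theorem: main}.
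\end{example}

\begin{example}\label{example: sparse worked out}
Let $\cP$ and $\rho$ be as in Example \ref{example: sparse}. Partial summation gives $\sum_{p\in\cP}p^{-\sigma}\ll\sigma^{-\rho}$ for $0<\sigma\leq1$. Therefore
$$\log\Psi_\cP(X)\leq\sigma\log X+\sum_{p\in\cP}\log(1+p^{-\sigma})\ll\sigma\log X+\sigma^{-\rho}.$$
For large $X$, the choice $\sigma=(\log X)^{-1/(\rho+1)}$ gives $\log\Psi_\cP(X)\ll(\log X)^{\rho/(\rho+1)}$.

Conversely, let $\log y=c(\log X)^{1/(\rho+1)}$, and let $k$ be the number of primes of $\cP$ up to $y$. If $c>0$ is a sufficiently small constant, then their product is at most $y^k\leq X$. So $\Psi_\cP(X)\geq2^k$, and $k\gg(\log X)^{\rho/(\rho+1)}$. Example \ref{example: sparse} now follows from \eqref{eq: two-sided}.
\end{example}

\subsection{Comparison with a lattice point count}
One might try to prove the upper bound for $\Q^{(2)}$ by writing an element of height at most $B$ as a quotient of two integers whose conjugates are all at most $B^{O(1)}$ in absolute value, and then counting these integers. The following proposition shows that such a representation need not exist. It is not used in the sequel.

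\begin{proposition}
There is a constant $c>0$ with the following property. For every sufficiently large $x$, there is a unit $\alpha\in\Q^{(2)}$ with $h(\alpha)\ll\sqrt{x\log x}$ such that, whenever $\alpha=\beta/\gamma$ with algebraic integers $\beta,\gamma\in\Q^{(2)}$, some conjugate of $\beta$ or $\gamma$ has absolute value at least $e^{cx}$.
\end{proposition}
\begin{proof}
Let $S$ be the set of primes $p\equiv1\bmod4$ in $(x,2x]$, so that $r=\#S\asymp x/\log x$. For $p\in S$ and $R\subset S$, put
$$\varepsilon_p=p+1+\sqrt{p(p+2)},\qquad\varepsilon_R=\prod_{p\in R}\varepsilon_p,\qquad\alpha=\varepsilon_S.$$
For $p,q\in S$, the number $p+2$ is odd, less than $3q$, and different from $q$. So $q\nmid p+2$. It follows that $\tau_p$ sends $\varepsilon_p$ to $\varepsilon_p^{-1}$ and fixes $\varepsilon_q$ for $q\neq p$. The conjugates of $\alpha$ are thus the numbers $\prod_p\varepsilon_p^{\pm1}$, and every choice of signs occurs equally often. By the Cauchy--Schwarz inequality,
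$$h(\alpha)\leq\Big(\sum_{p\in S}(\log\varepsilon_p)^2\Big)^{1/2}\ll\sqrt{x\log x}.$$

Suppose that $\alpha=\beta/\gamma$, and choose a finite $P\supset S$ such that $L_P$ contains $\beta$, $\gamma$ and all $\varepsilon_p$. The $\varepsilon_R$ form a basis of $L_P$ over $L_{P\setminus S}$, so we may write
$$\beta=\sum_{R\subset S}b_R\,\varepsilon_R,\qquad\gamma=\sum_{R\subset S}b_R\,\varepsilon_{S\setminus R}^{-1},\qquad b_R\in L_{P\setminus S}.$$
Among the sets $R$ with $b_R\neq0$, choose $R_1$ of largest and $R_0$ of smallest cardinality. Then
$$\prod_{p\in R_1}(1-\tau_p)\beta=b_{R_1}\prod_{p\in R_1}(\varepsilon_p-\varepsilon_p^{-1})\neq0.$$
In the same way, $\prod_{p\in S\setminus R_0}(1-\tau_p)\gamma\neq0$. One of $R_1$ and $S\setminus R_0$ has at least $r/2$ elements. So there are $\eta\in\{\beta,\gamma\}$ and $R\subset S$ with $\#R\geq r/2$ such that $\xi=\prod_{p\in R}(1-\tau_p)\eta$ is nonzero.

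By \eqref{eq: edge}, the algebraic integer $\xi$ is divisible by $\prod_{p\in R}\sqrt p$. Hence one of its conjugates has absolute value at least $x^{\#R/2}$. As $\xi$ is a signed sum of $2^{\#R}$ conjugates of $\eta$, some conjugate of $\eta$ has absolute value at least $(\sqrt x/2)^{r/2}\geq e^{cx}$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem: general}, part I: recurrences}\label{section: part I}
We return to the general setting of Section \ref{section: Kummer}. Implied constants may now depend on $K$, $n$ and $\Sigma$. Fix $\cP$ and $B\geq1$, and put
$$T=\log(4B),\qquad P=\{\fp\in\cP\mid w(\fp)\leq2T\},\qquad\mathcal{A}=\{\alpha\in L_\cP\mid H(\alpha)\leq B\}.$$
The set $P$ is finite. Any $\alpha\in\mathcal{A}$ lies in $L_{P'}$ for some finite $P'$ with $P\subset P'\subset\cP$. By Proposition \ref{prop: relations}(1), it is fixed by $\tau_\fp$ for all $\fp\in P'\setminus P$. Therefore $\mathcal{A}\subset L_P$.

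\begin{definition}
A subset $S\subset P$ is \emph{light} if $w(S)\leq16T$, and \emph{heavy} otherwise. We write $\cS$ for the collection of heavy sets which are minimal under inclusion.
\end{definition}

Since every prime of $P$ has weight at most $2T$, we have
\begin{equation}\label{eq: minimal heavy}
\#S\geq9\qquad\text{and}\qquad16T<w(S)\leq18T\qquad\text{for all }S\in\cS.
\end{equation}
Thus $F_S[\alpha]=0$ for all $S\in\cS$ and $\alpha\in\mathcal{A}$, by Proposition \ref{prop: relations}(2).

Choose an ordering of $P$, and let $\prec$ be the resulting lexicographic order on $\N^P$. It is a well-ordering, and it is preserved by translation. We order the subsets of $P$ by means of their indicator vectors.

Let $S\in\cS$ and $R\subset S$. Expanding in the variables which come after $X_R$, we can write uniquely
\begin{equation}\label{eq: expansion}
F_S=\sum_J\big(U_{S,R,J}\,X_R-V_{S,R,J}\big)\prod_{R'\in J}X_{R'}.
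\end{equation}
Here $J$ runs over the subsets of $\{R'\subset S\mid R'\succ R\}$, and $U_{S,R,J},V_{S,R,J}\in A_S$ involve only the variables $X_{R'}$ with $R'\prec R$. Note that $\|U_{S,R,J}\|\leq\|F_S\|$.

\begin{lemma}\label{lemma: recurrence}
For every $\alpha\in\mathcal{A}$ and $S\in\cS$, there is a pair $(R,J)$ such that
$$U_{S,R,J}[\alpha]\neq0\qquad\text{and}\qquad U_{S,R,J}[\alpha]\,\alpha_R=V_{S,R,J}[\alpha].$$
\end{lemma}
\begin{proof}
Substitute the values $\alpha_{R'}$ for the variables $X_{R'}$ of $F_S$, one at a time and in increasing order. We begin with a nonzero polynomial and end with $F_S[\alpha]=0$. Let $X_R$ be the first variable whose substitution produces the zero polynomial. By \eqref{eq: expansion}, this means that $U_{S,R,J}[\alpha]\,\alpha_R=V_{S,R,J}[\alpha]$ for every $J$.

If all $U_{S,R,J}[\alpha]$ were zero, then all $V_{S,R,J}[\alpha]$ would be zero too. The polynomial would then already have been zero before the substitution for $X_R$, which is a contradiction.
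\end{proof}

\begin{definition}
For each $\alpha\in\mathcal{A}$ and $S\in\cS$, choose a pair $(R,J)$ as in Lemma \ref{lemma: recurrence}. The family of these pairs, indexed by $S\in\cS$, is the \emph{type} of $\alpha$. When the type is fixed, we write $R_S$, $U_S$ and $V_S$ for the chosen set $R$ and the corresponding polynomials.
\end{definition}

A pair $(R,J)$ is determined by the collection $J\cup\{R\}$ of subsets of $S$, since $R$ is its least element. So for each $S$ there are at most $2^{2^{\#S}}$ pairs, and
\begin{equation}\label{eq: types}
\log\#\{\text{types}\}\leq\sum_{S\in\cS}2^{\#S}.
\end{equation}

\subsection{Proof of Theorem \ref{theorem: general}, part II: reduction modulo a prime}\label{section: part II}
We will solve the recurrences in a finite field. For this we need a prime at which none of their leading coefficients vanishes.

\begin{definition}
A rational prime $\ell$ is \emph{good} for $\alpha\in\mathcal{A}$ if $\log\ell\geq2n\kappa_0T$, and if $\alpha$ and all the numbers $1/U_S[\alpha]$ with $S\in\cS$ are integral at every place of $L_P$ above $\ell$.
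\end{definition}

If $\ell$ is good for $\alpha$, then at every place above $\ell$ all conjugates of $\alpha$ are integral and all conjugates of $U_S[\alpha]$ are units.

\begin{lemma}\label{lemma: good prime}
There is a number $Q\geq2$ with $\log Q\ll\#P+T$ such that every $\alpha\in\mathcal{A}$ has a good prime $\ell\leq Q$.
\end{lemma}
\begin{proof}
Let $D=[L_P:\Q]=\kappa_0n^{\#P}$. By \eqref{eq: finite place}, each finite place at which $\beta\in L_P$ is not integral contributes at least $(\log2)/D$ to $h(\beta)$. So there are at most $2Dh(\beta)$ such places.

We have $h(\alpha)\leq T$. By \eqref{eq: height of value} and Proposition \ref{prop: auxiliary}, we also have $h(1/U_S[\alpha])\leq2^{\#S}T$. Hence the number of primes which are not good for $\alpha$ is at most
$$e^{2n\kappa_0T}+2DT\Big(1+\sum_{S\in\cS}2^{\#S}\Big)\leq e^{2n\kappa_0T}+2\kappa_0T(3n)^{\#P}.$$
Call the right side $Z$. It is independent of $\alpha$, and $\log Z\ll\#P+T$. By Chebyshev's estimate there are more than $Z$ primes up to some $Q\ll Z^2$.
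\end{proof}

For every rational prime $\ell$, fix one prime $\lambda(\ell)$ of $L_P$ above it. The Galois group of its residue extension over $K$ is a cyclic subquotient of $\Gal(L_P/K)$, so its order divides $n$. The residue field of $\lambda(\ell)$ therefore has at most $\ell^{n\kappa}$ elements.

The initial values for the recurrences are indexed by
$$\Lambda=\big\{\bfu\in\{0,\dots,n-1\}^P\;\big|\;\text{the support of }\bfu\text{ is light}\big\}.$$

\begin{proposition}\label{prop: determined}
Suppose that $\alpha,\alpha'\in\mathcal{A}$ have the same type, and that $\ell$ is good for both. Put $\lambda=\lambda(\ell)$. If
\begin{equation}\label{eq: congruence}
\alpha_\bfu\equiv\alpha'_\bfu\pmod\lambda
\end{equation}
for all $\bfu\in\Lambda$, then $\alpha=\alpha'$.
\end{proposition}
\begin{proof}
We first show that \eqref{eq: congruence} holds for all $\bfu\in\N^P$. Suppose not, and let $\bfu$ be the least counterexample for $\prec$. If $u_\fp\geq n$ for some $\fp$, then $\bfu-n\bfe_{\{\fp\}}$ is a smaller counterexample, because $\tau_\fp^n=1$. So $\bfu\in\{0,\dots,n-1\}^P$. Since $\bfu\notin\Lambda$, its support is heavy, and therefore contains some $S\in\cS$.

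Let $R=R_S$. As $R\subset S$, the vector $\bft=\bfu-\bfe_R$ lies in $\N^P$. Applying $\tau^\bft$ to the identity of Lemma \ref{lemma: recurrence}, we obtain
$$U_S\big((\alpha_{\bft+\bfe_{R'}})_{R'\prec R}\big)\,\alpha_\bfu=V_S\big((\alpha_{\bft+\bfe_{R'}})_{R'\prec R}\big),$$
where $R'$ runs over subsets of $S$. The same identity holds for $\alpha'$, with the same polynomials.

For $R'\prec R$ we have $\bft+\bfe_{R'}\prec\bfu$. By the minimality of $\bfu$, the arguments of $U_S$ and $V_S$ in the two identities are congruent modulo $\lambda$. The coefficient of $\alpha_\bfu$ is $\tau^\bft(U_S[\alpha])$, which is a unit at $\lambda$. It follows that $\alpha_\bfu\equiv\alpha'_\bfu\pmod\lambda$, a contradiction.

Now suppose that $\delta=\alpha-\alpha'$ is nonzero, and let $\lambda_0$ be the prime of $K_0$ below $\lambda$. We have shown that $g\delta\equiv0\pmod\lambda$ for every $g\in\Gal(L_P/K_0)$. Hence $\ord_v(\delta)\geq1$ for every prime $v$ of $L_P$ above $\lambda_0$.

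Let $e$ be the ramification index of these primes over $\lambda_0$. Since $\ell>n$, the ramification is tame. So the inertia group is cyclic, and $e$ divides $n$. By \eqref{eq: finite place},
$$h(\delta)=h(1/\delta)\geq\frac1{[L_P:\Q]}\sum_{v\mid\lambda_0}\log\Nm v=\frac{\log\Nm\lambda_0}{e\kappa_0}\geq\frac{\log\ell}{n\kappa_0}\geq2T.$$
This contradicts $h(\delta)\leq\log(2B^2)<2T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: general}]
Assign to each $\alpha\in\mathcal{A}$ its type, a good prime $\ell\leq Q$, and the residues of $\alpha_\bfu$ modulo $\lambda(\ell)$ for $\bfu\in\Lambda$. By Proposition \ref{prop: determined}, this assignment is injective. Therefore
$$\#\mathcal{A}\leq\#\{\text{types}\}\cdot Q\cdot Q^{n\kappa\#\Lambda}.$$
Together with \eqref{eq: types} and Lemma \ref{lemma: good prime}, this gives
\begin{equation}\label{eq: final count}
\log\#\mathcal{A}\ll\sum_{S\in\cS}2^{\#S}+T\,\#\Lambda+\#P\,\#\Lambda.
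\end{equation}

It remains to compare the three terms with
$$\Phi:=\Phi_\cP\big((4B)^{18n\kappa}\big)=\sum_{\substack{S\subset\cP\\ w(S)\leq18T}}n^{\#S}.$$
The first term is at most $\Phi$ by \eqref{eq: minimal heavy}. The second is at most $T\Phi$, since
$$\#\Lambda=\sum_{S\text{ light}}(n-1)^{\#S}\leq\Phi.$$

The third term is the sum of $(n-1)^{\#S}$ over all pairs $(S,\fp)$ with $S$ light and $\fp\in P$. For such a pair, the set $S'=S\cup\{\fp\}$ has weight at most $18T$. Each $S'$ arises from at most $2\#S'$ pairs. Moreover $\#S'\ll T$, because every prime has weight at least $(\log2)/(n\kappa)$. Hence $\#P\,\#\Lambda\ll T\Phi$.

So \eqref{eq: final count} gives $\log N_{L_\cP}(B)=\log\#\mathcal{A}\ll T\Phi$, as required.
\end{proof}

\end{document}
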